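\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A nearly linear bound for forbidden induced subposets in the grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $P$ be a poset and let $w$ be the size of the largest antichain of the grid $[k]^n$. We prove that a subset of $[k]^n$ with no induced copy of $P$ has at most $|P|(\log|P|)^{O(1)}w$ elements, provided that $n$ exceeds a fixed power of $|P|$. In the Boolean lattice, no assumption on $n$ is needed. Chains show that the bound is optimal up to the polylogarithmic factor. Earlier bounds were exponential in $|P|$ in general, and polynomial for posets of bounded height.
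\end{abstract}

\section{Introduction}

The \emph{grid} $[k]^n$ is ordered coordinatewise, and $[2]^n$ is identified with the \emph{Boolean lattice} $2^{[n]}$. By a \emph{copy} of a poset $P$ we always mean an induced subposet isomorphic to $P$, and a set containing no copy is \emph{$P$-free}. We write $w$ for the \emph{width} of $[k]^n$, the size of its largest antichain. Settling a conjecture of Katona and of Lu and Milans \cite{LM}, Methuku and P\'alv\"olgyi \cite{MP} showed that $P$-free families in $2^{[n]}$ have size $O_P(w)$. Tomon extended this to all grids.

\begin{theorem}[Tomon \cite{T1}]\label{thm:old}
For every poset $P$ there is a constant $C_P$ such that $|S|\le C_Pw$ whenever $n$ is at least the Dushnik--Miller dimension of $P$ and $S\subset[k]^n$ is $P$-free.
\end{theorem}

This paper is about the size of $C_P$. If $P$ is a chain and $n$ is large, the $|P|-1$ middle levels form a $P$-free set of size $(|P|-1-o(1))w$. The proofs in \cite{MP,T1} use the theorems of Marcus and Tardos \cite{MT} and Klazar and Marcus \cite{KM} on matrix patterns. The resulting constants are typically exponential in $|P|$, and a different proof for $2^{[n]}$ by M\'eroueh \cite{M} does not do better. Lu and Milans \cite{LM} obtained a linear bound in $2^{[n]}$ for posets of height two. The strongest general result that we know of is the following.

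\begin{theorem}[Tomon \cite{T2}]
If $P$ has height $h$, $n>2|P|$ and $S\subset[k]^n$ is $P$-free, then $|S|\le|P|^{c_h}w$, where $c_h=2^{O(h\log h)}$.
\end{theorem}

In the same paper, Tomon points out that it is unknown whether the constant for $2^{[n]}$ can be taken linear in $|P|$. We show that it can up to a polylogarithmic factor, whatever the height. Let $\dim_2P$ be the least $r$ such that $2^{[r]}$ contains a copy of $P$. Sending each element to its down-set shows that $\dim_2P\le|P|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $P$ be a poset with $|P|\ge2$, and suppose that $k=2$ or $n\ge C|P|^C$. If $S\subset[k]^n$ is $P$-free, then
\[
|S|\le C\dim_2(P)\,(\log_2|P|)^C\,w\le C|P|(\log_2|P|)^C\,w .
\]
\end{theorem}

For example, if $P=2^{[d]}$, the constant is polynomial in $d$. Some lower bound on $n$ is necessary when $k$ is unrestricted: as noted in \cite{T1}, a construction of Fox \cite{F} gives two-dimensional posets for which the constant is $2^{\Omega(\sqrt{|P|})}$ when $n=2$. We do not prove a linear bound, and we make no attempt to optimize $C$.

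To find a copy of $P$, we set aside $\dim_2P$ random coordinates to record the order relations, and search along a random increasing walk in the other coordinates. If the search fails, then some increasing path, which follows the walk and adds the reserved coordinates at suitable moments, misses $S$. The main step is to show that no such path can avoid many more points of $S$ than the number of reserved coordinates.

Section \ref{sect:poly} gives a short proof of a polynomial bound, which is needed later. Section \ref{sect:spread} prepares the probabilistic tools, based on an inequality of Keller, Lifshitz and Marcus \cite{KLM}, and Section \ref{sect:routes} contains the main step. We apply it to a product of Poisson measures in Section \ref{sect:poisson} and deduce Theorem \ref{thm:main} in Section \ref{sect:proof}. Section \ref{sect:open} lists what remains open. Logarithms are natural unless a base is shown, $\N$ contains $0$, and all implied constants are absolute.

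\section{A polynomial bound}\label{sect:poly}

Fix a poset $P$ and an integer $p\ge\max\{|P|,2\}$. Following \cite{T2}, a map $\phi:P\to\Z^m$ is a \emph{strong copy} of $P$ if $\phi(z)$ is smaller than $\phi(z')$ in every coordinate whenever $z<z'$, and larger than $\phi(z')$ in some coordinate whenever $z\not\le z'$. Its image is a copy of $P$. We bound sets without a strong copy by contracting blocks, as in \cite{MT,T2}. Dense blocks are handled by the next lemma, whose proof uses the compression argument of Alon \cite{Al} and Frankl \cite{Fr}.

\begin{lemma}\label{lem:proj}
Let $m\ge20p^2\log(4p)$, and let $B\subset[p]^m$ have density at least $1/(4p)$. Then for at least half of the $p$-element sets $M\subset[m]$, the projection of $B$ to $[p]^M$ is onto.
\end{lemma}

\begin{proof}
Replacing the intersection of $B$ with each line in a given direction by an initial segment of the same size enlarges no projection. So we may assume that $B$ is a down-set. Let $\mathcal K$ be the family of sets of coordinates on which the projection is onto. It is closed under taking subsets, and it contains $\{i:x_i=p\}$ for each $x\in B$. Thus a random set that takes each coordinate with probability $1/p$ lies in $\mathcal K$ with probability at least $1/(4p)$.

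Let $t=\lceil4\log(4p)\rceil$, and let $A$ take each coordinate with probability $1/(pt)$. Considering the union of $t$ independent copies of $A$, we get $\Pr(A\in\mathcal K)^t\ge1/(4p)$, so $\Pr(A\in\mathcal K)>3/4$. Also $\E|A|\ge4p$, so $\Pr(|A|<p)\le1/4$ by Chernoff's inequality. Now take a random $p$-element subset of $A$.
\end{proof}

\begin{proposition}\label{prop:strong}
Let $m\ge20p^2\log(4p)$. If $S\subset[k]^m$ contains no strong copy of $P$, then $|S|\le8p^2mk^{m-1}$.
\end{proposition}

\begin{proof}
Let $\delta(k)$ be the largest density of such a set. By averaging over subgrids, $\delta$ is non-increasing. Take such a set $S\subset[pl]^m$ and divide the grid into blocks of side $p$, indexed by $[l]^m$. The indices of the blocks that meet $S$ contain no strong copy. Call a block \emph{heavy} if $S$ has density at least $1/(4p)$ in it. By Lemma \ref{lem:proj}, there is a $p$-element set $M$ such that, in at least half of the heavy blocks, $S$ projects onto all $p^p$ possible values on $M$. Call these blocks \emph{full}.

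Partition $[l]^m$ into at most $ml^{m-1}$ lines whose direction is $0$ on $M$ and $1$ elsewhere. Suppose that one line contains full blocks $B_1,\dots,B_{|P|}$, in this order. Let $L_1,\dots,L_p:P\to[|P|]$ be linear extensions whose intersection is $P$, with repetitions allowed. Send $z$ to a point of $S\cap B_{L_1(z)}$ whose coordinates on $M$, measured inside the block, are $L_1(z),\dots,L_p(z)$. This is a strong copy, a contradiction. Hence there are at most $2pml^{m-1}$ heavy blocks, and
\[
\delta(pl)\le\frac{\delta(l)}{4p}+\frac{2pm}{l}.
\]
For $k\ge p$ take $l=\lfloor k/p\rfloor$ to get $k\delta(k)\le l\delta(l)/2+4p^2m$. The statement follows by induction, being trivial for $k<p$.
\end{proof}

\begin{corollary}\label{cor:atoms}
Let $m\ge20p^2\log(4p)$, and let $x_1,\dots,x_m$ be independent random integers, each taking every value with probability at most $a$. If $S\subset\Z^m$ contains no strong copy of $P$, then $\Pr(x\in S)\le16p^2ma$.
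\end{corollary}

\begin{proof}
We may assume $a\le1$. Let $k=\lfloor1/a\rfloor\ge1/(2a)$. The law of each $x_i$ is a mixture of uniform distributions on $k$-element sets: represent its atoms by disjoint arcs of a circle of length $1$, and pick $k$ equally spaced points with a random rotation. Apply Proposition \ref{prop:strong} to the products of these sets.
\end{proof}

We also need the reduction of dimension from \cite{T1}. For $k\ge2$ we have $w=\Theta(k^{n-1}/\sqrt n)$, and $[k]^n$ can be partitioned into chains of size $\Omega(k\sqrt n)$; see \cite[Sections 3 and 4]{T1}. Split the coordinates into $m$ nearly equal groups and partition each of the $m$ factors into such chains. Averaging over the products of these chains, and then over their subgrids, gives the following.

\begin{lemma}[\cite{T1}]\label{lem:transfer}
Let $k\ge2$ and $n\ge m$. There is an integer $l=\Theta(k\sqrt{n/m})$ such that for every $P$-free $S\subset[k]^n$, some $P$-free subset of $[l]^m$ has density at least $|S|/k^n$.
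\end{lemma}

Together with Proposition \ref{prop:strong}, this already gives a polynomial bound.

\begin{corollary}\label{cor:poly}
If $n\ge20p^2\log(4p)$ and $S\subset[k]^n$ is $P$-free, then $|S|=O(p^5\log^{3/2}p)\,w$.
\end{corollary}

\section{Spread distributions}\label{sect:spread}

Let $(\Omega,\mu)$ be a finite probability space. Powers of $\Omega$ carry the product measure, also written $\mu$, and a \emph{density} is a non-negative function with mean $1$. Every function $\rho$ on $\Omega^s$ has an orthogonal decomposition $\rho=\sum_{A\subset[s]}\rho^{=A}$, where $\rho^{=A}$ depends only on the coordinates in $A$ and has mean zero in each of them. Put $\rho^{=i}=\sum_{|A|=i}\rho^{=A}$.

\begin{theorem}[Keller, Lifshitz, Marcus \cite{KLM}]\label{thm:klm}
Let $f:\Omega^s\to\{0,1\}$ have mean $\alpha$, let $\Lambda>1$, and let $1\le i\le\frac14\log(1/\alpha)$. Suppose that for every $A$ with $|A|\le i$, fixing the coordinates in $A$ to any values leaves a function with mean at most $\Lambda^{|A|}\alpha$. Then $\|f^{=i}\|_2^2\le\alpha^2(C\Lambda^2\log(1/\alpha)/i)^i$, where $C$ is an absolute constant.
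\end{theorem}

Call a density $\rho$ \emph{$(\Lambda,H)$-spread} if $\rho\le e^H$ and its marginal density on every set $A$ of coordinates is at most $\Lambda^{|A|}$.

\begin{corollary}\label{cor:level}
There is a constant $C_0$ such that if $\rho$ is $(\Lambda,H)$-spread with $\Lambda\ge2$ and $H\ge1$, then $\|\rho^{=i}\|_2^2\le(C_0\Lambda^2H)^i$ for all $i\ge1$.
\end{corollary}

\begin{proof}
If $i>H/5$, use $\|\rho\|_2^2\le e^H$. Otherwise, add dummy coordinates so that $s>i$. On $(\Omega\times\Z_L)^s$, let $f(x,y)=1$ if the least non-negative residue of $\sum y_j$ modulo $L$ is less than $Le^{-H}\rho(x)$, and $f(x,y)=0$ otherwise. Fixing at most $i$ coordinates leaves this sum uniform, so for large $L$ Theorem \ref{thm:klm} applies with $2\Lambda$. Averaging over $y$ commutes with taking the part of level $i$ and does not increase norms. As $\E_yf\to e^{-H}\rho$ when $L\to\infty$, the result follows.
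\end{proof}

The next lemma says that a spread tuple, placed among many independent elements, can hardly lower the mean of a symmetric function. The greedy decompositions in this section are of the kind used by G\"o\"os et al.\ \cite{GLMWZ} and by Kupavskii and Zakharov \cite{KZ}.

\begin{lemma}\label{lem:hide}
There is a constant $C_1$ such that the following holds. Let $0<\eps<1/2$, $\Lambda\ge2$, $H\ge\log(4/\eps)$ and $u\ge C_1s(\Lambda H/\eps)^2$. If $\rho$ is a $(\Lambda,H)$-spread density on $\Omega^s$, and $Q\le e^H$ is a density on $\Omega^u$ invariant under permuting the coordinates, then
\[
\E\big[\rho(x_1,\dots,x_s)Q(x_1,\dots,x_u)\big]\ge1-\eps .
\]
\end{lemma}

\begin{proof}
Start with $R=Q$. While $\E R\ge\eps/4$, choose a maximal set $J\subset[u]$, possibly empty, for which the marginal of $R$ on $J$ has a value $R_J(a)\ge2^{|J|}\E R$. Split off the part of $R$ on which the coordinates in $J$ equal $a$, and continue with the rest. Since $2^{|J|}\le4e^H/\eps\le e^{2H}$, we have $|J|\le3H$. The normalized part $Q'=R(a,\cdot)/R_J(a)$ is a density on the coordinates outside $J$. It is at most $e^{2H}$, so it is $(2,2H)$-spread by the maximality of $J$. The parts have total mass at least $1-\eps/4$.

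By the symmetry of $Q$, we may evaluate $\rho$ at $x_\iota=(x_{\iota(1)},\dots,x_{\iota(s)})$ for a uniformly random injection $\iota:[s]\to[u]$. Fix one part. The image of $\iota$ misses $J$ with probability at least $1-3Hs/u\ge1-\eps/4$. Given this, it contains a fixed $i$-element set with probability at most $(2s/u)^i$. By orthogonality, the Cauchy--Schwarz inequality and Corollary \ref{cor:level}, the conditional expectation of $\rho(x_\iota)Q'(x)$ is at least
\[
1-\sum_{i\ge1}\|\rho^{=i}\|_2\,(2s/u)^{i/2}\,\|Q'^{=i}\|_2\ge1-\sum_{i\ge1}\big(16C_0^2\Lambda^2H^2s/u\big)^{i/2}\ge1-\eps/4 .
\]
Summing over the parts gives at least $(1-\eps/4)^3\ge1-\eps$.
\end{proof}

Now let $\Omega\subset\Z^d$, and define $DF(x)=\sum_{\omega\in\Omega}\mu(\omega)F(x+\omega)$. For a tuple $\xi\in\Omega^M$ and $T\subset M$, write $\xi|_T$ for the subtuple indexed by $T$, and $\xi_T$ for the sum $\sum_{i\in T}\xi_i$. We shall use Lemma \ref{lem:hide} in the following form: if adding $\xi_T$ noticeably lowers an averaged function, then $T$ almost always contains a subtuple from a short list of unlikely ones.

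\begin{lemma}\label{lem:cover}
There is a constant $C_2$ such that the following holds. Let $0<\eps<1/2$, $\Lambda\ge2$, $H\ge\log(8/\eps)$, and let $s,\tau$ be positive integers with $\tau\ge C_2s(\Lambda H/\eps)^2$. Let $F:\Z^d\to[0,e^H]$, put
\[
G(z)=\frac1\tau\sum_{u=\tau}^{2\tau-1}D^uF(z),\qquad\gamma=\frac1\tau\sum_{u=\tau+s}^{2\tau-1}D^uF(0),
\]
and suppose that $\gamma\ge1$. Let $|M|\le s$, let $\mathcal L\subset2^M$ with $|\mathcal L|\le e^H$, and let $\xi\in\Omega^M$ be random. Call $T\in\mathcal L$ \emph{bad} if $G(\xi_T)<(1-\eps)\gamma$. Then there is a deterministic family $\mathcal C$ of pairs $(A,a)$, with $\emptyset\ne A\subset M$ and $a\in\Omega^A$, such that
\[
\sum_{(A,a)\in\mathcal C}\Lambda^{|A|}\mu(a)\le2H+1,
\]
and with probability at least $1-e^{-H}$ every bad $T$ is \emph{covered}, that is, $A\subset T$ and $\xi|_A=a$ for some $(A,a)\in\mathcal C$.
\end{lemma}

\begin{proof}
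Give $(T,\xi)\in\mathcal L\times\Omega^M$ the mass $\mu(\xi)$. We build $\mathcal C$ greedily, writing $\mathcal B$ for the set of $(T,\xi)$ in which $T$ is bad and not yet covered. Initially $\mathcal B$ has mass at most $e^H$. We claim that while its mass is at least $e^{-H}$, some $(A,a)$ with $A\ne\emptyset$ covers at least a fraction $v=\Lambda^{|A|}\mu(a)$ of it. Adding this pair to $\mathcal C$ multiplies the mass by at most $e^{-v}$. So the values of $v$ other than the last sum to at most $2H$, the last is at most $1$, and the lemma follows.

Suppose that the claim fails. Choose $(T,\xi)\in\mathcal B$ with probability proportional to its mass, and obtain $\xi'$ by independently resampling the coordinates outside $T$ from $\mu$. The density of $\xi'$ is at most $|\mathcal L|e^H\le e^{2H}$. Splitting according to $T\cap A$, we get
\[
\Pr(\xi'|_A=a)\le\sum_{A'\subset A}\Lambda^{|A'|}\mu(a)=(\Lambda+1)^{|A|}\mu(a).
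\]
Thus $\xi'$ is $(\Lambda+1,2H)$-spread. For $u\ge\tau+s$ we have
\[
\E D^{u-|T|}F(\xi_T)=\E D^{u-|M|}F(\xi'_M)\ge(1-\eps/2)D^uF(0)-\eps/2 .
\]
Indeed, this is trivial if $D^uF(0)<\eps/2$. Otherwise it follows from Lemma \ref{lem:hide}, with parameters $\eps/2$, $\Lambda+1$, $2H$ and $Q=F(x_1+\dots+x_u)/D^uF(0)$. Sum over $\tau+s\le u<2\tau$, noting that $\tau\le u-|T|<2\tau$. We obtain $\E G(\xi_T)\ge(1-\eps/2)\gamma-\eps/2\ge(1-\eps)\gamma$, although $T$ is always bad. This is a contradiction.
\end{proof}

\section{Routes along a random walk}\label{sect:routes}

Let $\mu,\mu'$ be finitely supported distributions on $\Z^d$, with averaging operators $D,D'$ as above, and let $f:\Z^d\to[0,1]$. Let $E$ be divisible by $3$. Divide the \emph{times} $0,\dots,N_0E-1$ into $N_0$ \emph{epochs} of $E$ consecutive times. The \emph{position} of a time is its residue modulo $E$, and a time is \emph{central} if its position lies in $[E/3,2E/3)$.

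Let $(X_t)$ be a random sequence in $\Z^d$ such that whenever $t$ and $t+1$ are in the same epoch, $X_{t+1}-X_t$ has law $\mu'$ conditionally on $X_0,\dots,X_t$. Nothing is assumed about the jumps between epochs. Let $\xi_1,\dots,\xi_r$, the \emph{markers}, have law $\mu$ and be independent of each other and of $(X_t)$. Given a non-empty family $\PP\subset2^{[r]}$, a \emph{route} is a sequence $T_0\subset T_1\subset\cdots$ of members of $\PP$, one for each time, with repetitions allowed. Define the random variable
\[
W=\min_{\text{routes}}\ \sum_tf(X_t+\xi_{T_t}).
\]

Routes arise from a greedy embedding of a type familiar in poset Ramsey theory; compare \cite{AW}.

\begin{lemma}\label{lem:greedy}
Let $\PP$ be a copy of $P$, and let $S$ be a $P$-free subset of some poset. Suppose that elements $\Phi(t,T)$ of this poset, for times $t$ and $T\in\PP$, satisfy $\Phi(t,T)\le\Phi(t',T')$ whenever $t\le t'$ and $T\subset T'$, and $\Phi(t,T)\not\le\Phi(t',T')$ whenever $T\not\subset T'$. Then some route satisfies $\Phi(t,T_t)\notin S$ for all $t$.
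\end{lemma}

\begin{proof}
Recursively, let $a(T)$ be the maximum of $b(T')$ over the proper subsets $T'\in\PP$ of $T$, or $0$ if there are none. Let $b(T)$ be the first time $t\ge a(T)$ with $\Phi(t,T)\in S$, or $N_0E$ if there is none. If $b(T)<N_0E$ for all $T$, then the elements $\Phi(b(T),T)$ form a copy of $P$ in $S$. So $b(T)=N_0E$ for some $T$. Descending through sets that attain the maxima, we find $T^1\subset\dots\subset T^h=T$ with $a(T^1)=0$ and $a(T^{i+1})=b(T^i)$. Use $T^i$ at the times in $[a(T^i),b(T^i))$.
\end{proof}

\begin{proposition}\label{prop:routes}
There is a constant $C_3$ such that the following holds. Let $N\ge\max\{C_3,N_0E,|\PP|\}$ and $E\ge r(\log N)^{C_3}$. Suppose that with probability at least $1-1/N$,
\begin{equation}\label{eq:close}
|D^uf(X_t+\xi_T)-D'^uf(X_t+\xi_T)|\le1/N\quad\text{for all $t$, all $T\subset[r]$ and all $u\le E$.}
\end{equation}
Then
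\[
\E\sum_{t\text{ central}}f(X_t)\le C_3\,\E W+r(\log N)^{C_3}.
\]
\end{proposition}

The rest of this section proves the proposition by alternating two operations. On an interval where the route is constant, $f$ can be replaced by its average over about $\tau$ further steps, at a cost slightly larger than $\tau$. After this averaging, a stretch of the route that gains somewhat fewer than $\tau$ markers can be replaced by one with few changes. Doubling $\tau$ each time, we pay $r(\log N)^{O(1)}$ at each of $O(\log N)$ scales.

Put
\[
\ell=\log N,\quad\eps=1/\ell,\quad\kappa=\lceil20\ell\rceil,\quad H=\ell^3,\quad\delta=\eps/(4\kappa+4),\quad B=\lceil2\ell/\delta\rceil,
\]
\[
\Lambda=4(B+1)(2H+1),\qquad K=\lceil C_2(\Lambda H/\eps)^2\rceil=\ell^{O(1)} .
\]
Let $\PP^*=\{T\cup J:T\in\PP,\ J\subset[r],\ |J|\le\kappa\}$. As $N$ is large, $|\PP^*|\le N^{\kappa+1}\le e^HN^{-6}$. Let $j^*=\lfloor\log_2r\rfloor\le2\ell$, and put $s_j=2^{j+1}$, $\tau_j=Ks_j$ and $b_j=2\sum_{i<j}\tau_i$. For large $C_3$ we have $b_{j^*+1}\le8Kr\le E/3$. Let $\mathcal T_j$ be the set of times with position less than $E-b_j$. Define polynomials by $q_0=1$ and
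\[
\bar q_j(z)=\frac{q_j(z)}{\tau_j}\sum_{u=\tau_j}^{2\tau_j-1}z^u,\qquad q_{j+1}(z)=\frac{q_j(z)}{\tau_j}\sum_{u=\tau_j+s_j}^{2\tau_j-1}z^u .
\]
Both have degree at most $b_{j+1}$ and non-negative coefficients summing to at most $1$. Finally, let
\[
g_j(t,T)=\mathbf 1_{\mathcal T_j}(t)\,\big(q_j(D)f\big)(X_t+\xi_T),\qquad\bar g_j(t,T)=\mathbf 1_{\mathcal T_{j+1}}(t)\,\big(\bar q_j(D)f\big)(X_t+\xi_T).
\]
These numbers lie in $[0,1]$. When (\ref{eq:close}) holds, replacing $D$ by $D'$ changes each of them by at most $1/N$.

\begin{claim}\label{claim:smooth}
With probability $1-O(1/N)$, for all $j\le j^*$, all $T\in\PP^*$ and all intervals $I$ of times,
\[
\sum_{t\in I}g_j(t,T)\ge(1-\eps)\sum_{t\in I}\bar g_j(t,T)-5\tau_jH/\eps .
\]
\end{claim}

\begin{proof}
Fix $j,T,I$ and $u\in[\tau_j,2\tau_j)$. For $t\in I\cap\mathcal T_{j+1}$, let $Y_t=(q_j(D')f)(X_{t+u}+\xi_T)$. Its conditional expectation given $X_0,\dots,X_t$ and the markers is $Z_t=(D'^uq_j(D')f)(X_t+\xi_T)$. As $0\le Y_t\le1$, the conditional expectation of $e^{-\eps Y_t}$ is at most $e^{-\eps(1-\eps)Z_t}$. Thus, for sums over the $t$ in one residue class modulo $u$,
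\[
\E\exp\Big(\eps\sum\big((1-\eps)Z_t-Y_t\big)\Big)\le1 ,
\]
and $\sum Y_t\ge(1-\eps)\sum Z_t-H/\eps$ with probability at least $1-e^{-H}$. There are at most $N^5|\PP^*|$ choices of $j,T,I,u$ and the class, so these inequalities all hold with probability at least $1-1/N$. Add them over the $u$ classes. Every time $t+u$ lies in $\mathcal T_j$, and all but at most $u$ of them lie in $I$. Averaging over $u$ and using (\ref{eq:close}) gives the claim, with error at most $2\tau_jH/\eps+2\tau_j+2$.
\end{proof}

\begin{claim}\label{claim:compress}
With probability $1-O(1/N)$, the following holds for all $j<j^*$, all intervals $I$ of times, and all $T^-\subset T^+$ in $\PP$ with $|T^+\setminus T^-|\le s_j$. For every increasing sequence $(T_t)_{t\in I}$ of members of $\PP^*$ between $T^-$ and $T^+$ that takes at most $2\kappa+2$ values, there is an increasing sequence $(J_t)_{t\in I}$ of subsets of $T^+\setminus T^-$, each of size at most $\kappa$, such that
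\[
\sum_{t\in I}\bar g_j(t,T_t)\ge(1-2\eps)\sum_{t\in I}g_{j+1}(t,T^-\cup J_t)-4\kappa-4 .
\]
\end{claim}

\begin{proof}
Fix $j,T^-,T^+$ and the first time $t_0$ of $I$. There are at most $N^4$ choices, so it suffices to get failure probability $N^{-5}$. Let $M=T^+\setminus T^-$, and condition on $(X_t)$ and on the markers outside $M$. Put $\theta_i=(1+\delta)^i$, so that $\theta_B>N$. We describe a process for choosing $(J_t)$, and first bound all its possible runs without reference to $(T_t)$.

A \emph{state} is a quadruple $(J,a,t,i)$, where $J\subset M$, $a\in\Omega^J$ and $0\le i\le B$; here $\Omega$ is the support of $\mu$. All quantities attached to a state are computed with $\xi|_J=a$. Its \emph{window} is the shortest interval $I'$ starting at $t$ for which $\sum_{t'\in I'}g_{j+1}(t',T^-\cup J)\ge\theta_i$, if such an interval exists. For a state with a window, apply Lemma \ref{lem:cover} with $s_j,\tau_j$, the index set $M\setminus J$, the family $\mathcal L=\{T\cap(M\setminus J):T\in\PP^*\}$, and
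\[
F(z)=\sum_{t'\in I'\cap\mathcal T_{j+1}}\big(q_j(D)f\big)(X_{t'}+\xi_{T^-\cup J}+z).
\]
This gives a family $\mathcal C$ depending only on the state. For $T\in\PP^*$ with $T^-\cup J\subset T\subset T^+$, the set $T\setminus(T^-\cup J)$ is bad precisely when
\begin{equation}\label{eq:bad}
\sum_{t'\in I'}\bar g_j(t',T)<(1-\eps)\sum_{t'\in I'}g_{j+1}(t',T^-\cup J).
\end{equation}

There are two kinds of move from a state with a window. We may \emph{advance} to $(J,a,t+|I'|,i+1)$, or \emph{reveal} a pair $(A,a')\in\mathcal C$ and pass to $(J\cup A,(a,a'),t,i)$. A \emph{history} is a finite sequence of moves from the state with $J=\emptyset$, $t=t_0$ and $i=0$. It is \emph{realized} if its last state satisfies $\xi|_J=a$, which has probability $\mu(a)$.

Consider the histories that end with $|J|=v$. The sizes of the revealed sets can be chosen in at most $2^v$ ways. The values of $i$ at these moves and at the end can be chosen in at most $(B+1)^{v+1}$ ways. These data and the earlier revealed pairs determine the state at each reveal. There, the pairs $(A,a')\in\mathcal C$ of a prescribed size $|A|$ have total probability at most $((2H+1)/\Lambda)^{|A|}$. Hence the expected number of realized histories with $|J|=v$ is at most
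\[
2^v(B+1)^{v+1}\big((2H+1)/\Lambda\big)^v=(B+1)2^{-v}.
\]
Conditionally on a history being realized, the markers in $M\setminus J$ are still independent with law $\mu$. So, except with probability $(B+1)(2^{-\kappa}+2e^{-H})\le N^{-5}$, every realized history has $|J|\le\kappa$, and every bad set at its last state is covered. Assume this.

Given $I$ and $(T_t)$, follow these rules from the initial state.
\begin{enumerate}
\item If the window does not exist or is not contained in $I$, set $J_{t'}=J$ for all remaining $t'\in I$ and stop.
\item Otherwise, if the given sequence has a constant value $T$ on the window and (\ref{eq:bad}) holds, reveal a pair that covers $T\setminus(T^-\cup J)$.
\item Otherwise, set $J_{t'}=J$ on the window and advance.
\end{enumerate}
The history stays realized, and $T^-\cup J\subset T_t$ whenever $t\in I$. Each move increases $|J|$ or $i$, so the process stops, say with $i=i^*$.

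Let $V=\sum_{t\in I}g_{j+1}(t,T^-\cup J_t)$. Then $V\ge\sum_{i<i^*}\theta_i$, so $\theta_{i^*}\le1+\delta V$. Each window used in rule 3 contributes at most $2\theta_{i^*}$ to $V$, and so does the remainder in rule 1. The given sequence is non-constant on at most $2\kappa+1$ of these windows. The other windows therefore contribute at least
\[
V-(4\kappa+4)(1+\delta V)=(1-\eps)V-4\kappa-4 .
\]
On each of them (\ref{eq:bad}) fails, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:routes}]
Suppose that the conclusions of both claims hold, and take a route $(T_t)$ attaining $W$. For $j\le j^*$, a \emph{$j$-block} is a maximal interval of times on which $\lfloor|T_t|/2^j\rfloor$ is constant. There are at most $2r/2^j$ of them. If $T^-$ and $T^+$ are the first and last sets of the route on a $j$-block, then $|T^+\setminus T^-|<2^j$.

We construct increasing sequences $(T^j_t)$ which, on each $j$-block, have the form $T^-\cup J_t$ with $J_t\subset T^+\setminus T^-$ and $|J_t|\le\kappa$. Such a sequence takes at most $\kappa+1$ values on each $j$-block. Put $W_j=\sum_tg_j(t,T^j_t)$. Start with $T^0_t=T_t$, so that $W_0=W$. Applying Claim \ref{claim:smooth} on each interval where $T^j_t$ is constant gives
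\[
W_j\ge(1-\eps)\sum_t\bar g_j(t,T^j_t)-(\kappa+1)\frac{2r}{2^j}\cdot\frac{5\tau_jH}{\eps},
\]
and the last term is $r\ell^{O(1)}$. For $j<j^*$, every $(j+1)$-block is a union of at most two $j$-blocks. Claim \ref{claim:compress}, applied on each $(j+1)$-block, gives a sequence $(T^{j+1}_t)$ with
\[
\sum_t\bar g_j(t,T^j_t)\ge(1-2\eps)W_{j+1}-r\ell^{O(1)} .
\]
Since $(1-3\eps)^{j^*+1}=\Omega(1)$, we conclude that
\begin{equation}\label{eq:top}
\sum_t\min_{T\in\PP^*}\bar g_{j^*}(t,T)\le O(W)+r\ell^{O(1)} .
\end{equation}
The left side is always at most $N$, and (\ref{eq:top}) holds with probability $1-O(1/N)$. Hence it also holds in expectation.

Fix $t$ and condition on $X_t$. If $g_{j^*+1}(t,\emptyset)\ge1/N$, apply Lemma \ref{lem:cover} with $s_{j^*},\tau_{j^*}$, $M=[r]$, $\mathcal L=\PP^*$ and $F(z)=N(q_{j^*}(D)f)(X_t+z)$. A bad set exists with probability at most $(2H+1)/\Lambda+e^{-H}\le1/2$. Therefore
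\[
\E\min_{T\in\PP^*}\bar g_{j^*}(t,T)\ge\tfrac14\big(\E g_{j^*+1}(t,\emptyset)-1/N\big).
\]
Finally, write $q_{j^*+1}(z)=\sum_uc_uz^u$. Then $\sum_uc_u=(1-1/K)^{j^*+1}\ge1/2$, and only $u\le b_{j^*+1}\le E/3$ occur. By (\ref{eq:close}),
\[
\E\sum_tg_{j^*+1}(t,\emptyset)\ge\sum_uc_u\sum_{t\in\mathcal T_{j^*+1}}\E f(X_{t+u})-2\ge\frac12\,\E\sum_{t\text{ central}}f(X_t)-2 .
\]
Combine these two estimates with (\ref{eq:top}).
\end{proof}

\section{The Poisson measure}\label{sect:poisson}

From now on, $r=\dim_2P$ and $p=\max\{|P|,p_0\}$, where $p_0$ is a sufficiently large absolute constant. Put
\[
E=3p^2,\quad h=\lceil40\log_2p\rceil,\quad\beta=8^{-h}\ge p^{-121},\quad N_0=p^{124},\quad N=N_0E,\quad d=N^9 .
\]
Let $\sigma\ge d$, and let $\pi$ be the law of $d$ independent Poisson variables with mean $\sigma^2$. We use the standard fact that a Poisson variable with mean $\lambda$ takes each value with probability at most $(2\lambda)^{-1/2}$.

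\begin{proposition}\label{prop:poisson}
Let $S\subset\N^d$ be $P$-free, and suppose that $|x_i-\sigma^2|\le\sigma\log d$ for all $x\in S$ and $i\in[d]$. Then $\pi(S)\le r(\log p)^{O(1)}/(\sigma\sqrt d)$.
\end{proposition}

We may assume that $\pi(S)\ge1/(\sigma\sqrt d)$. Lowering the $i$-th coordinate of $y$ by one multiplies $\pi(y)$ by $y_i/\sigma^2$. Hence
\begin{equation}\label{eq:shift}
\pi(y)/2\le\pi(y-z)\le2\pi(y)\quad\text{if $y\in S$, $z\in\N^d$ and $\|z\|_1\le hE$.}
\end{equation}

The loss in Proposition \ref{prop:routes} depends on the number of times, while $\sigma$ may be arbitrarily large. So we first show that a walk needs to be examined only at places where it is fairly likely to hit $S$ soon. Let $Z$ be the sum of $u$ independent uniformly random standard unit vectors, where $u$ is a uniform integer in $[E/3,2E/3)$. Put $V(x)=\Pr(x+Z\in S)$ and $R=\{x:V(x)<\beta\}$.

\begin{lemma}\label{lem:predict}
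We have $\sum_{x\notin R}\pi(x)V(x)\ge\pi(S)/8$.
\end{lemma}

\begin{proof}
Let $S_1=\{y\in S:\Pr(y-Z\in R)\ge1/2\}$. By (\ref{eq:shift}), the sum is at least $\pi(S\setminus S_1)/4$. So suppose for a contradiction that $\pi(S_1)>\pi(S)/2$. Let $X$ have law $\pi$, let $Z_1,\dots,Z_h$ be independent copies of $Z$, independent of $X$, and put $X_A=X+\sum_{i\in A}Z_i$ for $A\subset[h]$. Let $\mathcal O$ be the event that some $X_A$ lies in $S$. We bound $\Pr(\mathcal O)$ from both sides.

Let $\mathcal E_A$ be the event that $X_A\in S$ and $X_{A\setminus\{i\}}\in R$ for at least $h/4$ indices $i\in A$. If $|A|\ge h/2$, then (\ref{eq:shift}) gives $\Pr(\mathcal E_A)\ge\pi(S_1)/4$. Thus the expected number of events $\mathcal E_A$ that hold is at least $2^h\pi(S)/16$. Let $\mathcal D$ be the event that for some $A,A'$ and $i\in A\setminus A'$ we have $X_A\in S$, $X_{A\setminus\{i\}}\in R$ and $X_{A'}\in S$. Exposing $Z_i$ last shows that
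\[
\Pr(\mathcal D)\le h4^h\cdot\beta\cdot2\pi(S)\le\pi(S)/32 .
\]
If $\mathcal D$ fails and some $\mathcal E_A$ holds, then every $A'$ with $X_{A'}\in S$ contains the $h/4$ or more indices in the definition of $\mathcal E_A$. In this case at most $2^{3h/4}$ of the events hold. Therefore $2^h\pi(S)/16\le2^{3h/4}\Pr(\mathcal O)+2^h\Pr(\mathcal D)$, and
\begin{equation}\label{eq:occ}
\Pr(\mathcal O)\ge p^{10}\pi(S)/32 .
\end{equation}

By (\ref{eq:shift}), the probability that $\mathcal O$ holds and two of the unit vectors making up $Z_1,\dots,Z_h$ coincide is at most $2^h\cdot2\pi(S)(hE)^2/d\le\pi(S)$. For the remaining case, partition $[d]$ at random into $m=p^3$ equal classes. Let $\mathcal O'$ be defined like $\mathcal O$, but with the summands of $Z_i$ drawn from the $i$-th class. Given the numbers of summands, they are all distinct with probability at least $1-(hE)^2m/d\ge1/2$, and by symmetry all sequences of distinct summands are equally likely. So each such sequence has at least half of its original probability, and $\Pr(\mathcal O)\le2\Pr(\mathcal O')+\pi(S)$.

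Fix the partition. For each class $i$, let $Y_i$ be a walk from $0$ whose steps are uniformly random unit vectors of that class. Let $t_1,\dots,t_m$ be independent Poisson variables with mean $\sigma_1^2=\sigma^2d/m$. We can take $X=\sum_iY_i(t_i)$, with $Z_i$ made from the steps of $Y_i$ following $t_i$. Condition on the walks. The set $S^*=\{x\in\N^m:\sum_iY_i(x_i)\in S\}$ is $P$-free, and $\mathcal O'$ implies that $(t_1,\dots,t_m)$ lies in $S^+=S^*-\{0,\dots,E-1\}^m$.

Condition also on the residues of the $t_i$ modulo $E$. The points of $S^+$ with these residues contain no strong copy of $P$, since strict inequalities between their coordinates persist after moving the points back to $S^*$. By unimodality, each residue of $t_i$ has probability at least $1/E-1/\sigma_1\ge1/(2E)$, so the conditional atoms of $t_i$ are at most $2E/\sigma_1$. Corollary \ref{cor:atoms} gives
\[
\Pr(\mathcal O')\le\frac{32p^2mE}{\sigma_1}=\frac{96p^{8.5}}{\sigma\sqrt d}\le96p^{8.5}\pi(S).
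\]
This contradicts (\ref{eq:occ}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
Let $f=\mathbf 1_S$, and let $\PP\subset2^{[r]}$ be a copy of $P$. Choose a uniformly random set $U\subset[d]$ of size $N^6$. Let $\mu$ be uniform on the unit vectors of the coordinates in $U$, and $\mu'$ uniform on the other unit vectors. Write $\bar D$ for the averaging operator of the uniform distribution on all $d$ unit vectors. For $u\le E$ we have, everywhere,
\begin{equation}\label{eq:bar}
|D'^uf-\bar D^uf|\le E|U|/d\le N^{-2}.
\end{equation}

Call a point $x$ \emph{typical} for $U$ if, for a single epoch starting at $x$, the inequalities (\ref{eq:close}) hold with probability at least $1-N^{-2}$ over the steps and the markers. We check that each fixed $x$ is typical with probability at least $1/2$. Condition on the steps and the markers. Then $U$ is uniform among the sets of its size that contain the coordinates of the markers and avoid those of the steps. For fixed $y$ and $u\le E$, exchanging one element of $U$ changes $D^uf(y)$ by at most $E/|U|$. Its mean is within $O(E^2/|U|)$ of $\bar D^uf(y)$, since apart from this probability both samples of $u$ coordinates are uniform sequences of distinct coordinates not conditioned on. By Azuma's inequality and (\ref{eq:bar}),
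\[
\Pr\big(|D^uf(y)-D'^uf(y)|>1/N\big)\le2\exp\big(-\Omega(|U|/(EN)^2)\big)\le e^{-N}.
\]
A union bound over the at most $E(E+1)2^r$ relevant pairs $(y,u)$, followed by Markov's inequality, proves the assertion.

Let $Y_0$ have independent Poisson coordinates with mean $\sigma^2$ on $U$ and zeros elsewhere, and continue it to a walk $(Y_t)_{t\ge0}$ with steps of law $\mu'$. Let $a_t\le1/(\sigma\sqrt d)$ be the probability that a Poisson variable with mean $\sigma^2(d-|U|)$ equals $t$. For every $U$ we have $\sum_ta_t\Pr(Y_t=x)=\pi(x)$. Independently choose a uniform residue modulo $E$ and a uniform $\eta\in(0,1]$. Let $I$ be the finite set of those $t$ with this residue that satisfy $a_t\sigma\sqrt d\ge\eta$. Then for every $U$ and $x$,
\[
\E\,|\{t\in I:Y_t=x\}|=\frac{\sigma\sqrt d}{E}\,\pi(x).
\]

\emph{Select} $t\in I$ if $Y_t$ is typical and $Y_t\notin R$. Let $\Sigma$ be the expectation of $\sum_{t\text{ selected}}V(Y_t)$, over all the random choices. It is finite, and Lemma \ref{lem:predict} gives
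\begin{equation}\label{eq:sigma}
E\Sigma\ge\sigma\sqrt d\,\pi(S)/16 .
\end{equation}
The expected number of selected times is at most $\Sigma/\beta$. Each selected $t$ begins an epoch $Y_t,\dots,Y_{t+E-1}$, and these epochs are disjoint. By (\ref{eq:bar}) and $N^{-2}\le\beta/2$, the expected total number of visits to $S$ at their central times is at least $E\Sigma/6$.

Group the epochs into consecutive batches of $N_0$. Complete a short last batch with dummy epochs, each begun by a large increase of a coordinate outside $U$, so that no point of $S$ lies above them. Condition on $U$, on $I$, and on the walk up to the start of a given non-empty batch. Selection depends only on the current point, so the batch is a sequence $(X_t)$ as in Section \ref{sect:routes}. Take independent markers with law $\mu$. By typicality, (\ref{eq:close}) fails with probability at most $N_0/N^2\le1/N$.

The sequence $(X_t)$ is increasing, and it is constant on the coordinates in $U$. If the markers are distinct, then Lemma \ref{lem:greedy} applies to $\Phi(t,T)=X_t+\xi_T$ and gives $W=0$. Hence $\E W\le Nr^2/|U|\le1$. By Proposition \ref{prop:routes}, the expected number of visits to $S$ at central times of the batch is at most $\lambda=C_3+r(\log N)^{C_3}\le p^2$. Summing over the batches,
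\[
\frac{E\Sigma}6\le\lambda\Big(1+\frac{\Sigma}{\beta N_0}\Big)\le\lambda+\frac{E\Sigma}{12}.
\]
Thus $E\Sigma\le12\lambda$, and (\ref{eq:sigma}) finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

We keep $r$, $p$ and $d=p^{O(1)}$ from Section \ref{sect:poisson}. The case $k=1$ is trivial. For $k\ge2$ we have $w=\Theta(k^{n-1}/\sqrt n)$, so it suffices to prove that
\begin{equation}\label{eq:goal}
\frac{|S|}{k^n}\le\frac{r(\log p)^{O(1)}}{k\sqrt n}
\end{equation}
when $n\ge d^4$, and when $k=2$ and $n<d^4$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\ge d^4$]
Apply Lemma \ref{lem:transfer} with $m=\lceil12d\log d\rceil$ to get a $P$-free set $S'\subset[l]^m$ of density at least $|S|/k^n$. Put $\sigma=l/(3\log d)$. Then $\sigma\ge d$ and $\sigma\sqrt d=\Theta(k\sqrt n/\log^{3/2}d)$.

A Poisson variable with mean $\sigma^2$ is within $\sigma\log d$ of its mean with probability at least $1-1/(2d)$. Condition on this event and translate the resulting law into $[l]$; call it $\pi_1$. Its atoms are at most $2/\sigma$. So the uniform distribution on $[l]$ equals $c\pi_1+(1-c)\nu$, where $c=\sigma/(2l)=1/(6\log d)$ and $\nu$ is a distribution with atoms at most $2/l$. Generate a uniform point of $[l]^m$ by first deciding which of its coordinates use $\pi_1$. Their expected number is at least $2d$.

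Fewer than $d$ coordinates use $\pi_1$ with probability at most $e^{-d/4}$. By Corollary \ref{cor:atoms}, this case contributes at most $e^{-d/4}\cdot32p^2m/\sigma\le1/(\sigma\sqrt d)$ to the density of $S'$. Otherwise, keep $d$ coordinates that use $\pi_1$ and condition on all the others. After translation, the joint law of these $d$ coordinates is at most $2\pi$, and it is supported on the box in Proposition \ref{prop:poisson}. So the conditional probability of $S'$ is at most $r(\log p)^{O(1)}/(\sigma\sqrt d)$. This proves (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k=2$ and $n<d^4$]
Here a single epoch suffices. Let $g=\lceil100\log d\rceil$. In a copy of $P$ in $2^{[r]}$, replace each element of $[r]$ by a group of $g$ elements, obtaining a copy $\PP\subset2^{[rg]}$. We apply Proposition \ref{prop:routes} with $rg$ markers and with the new parameters $N_0=1$, $E=3\lceil n/2\rceil$ and $N=d^5$. We may assume that $n\ge10rg(\log N)^{C_3}$, since otherwise (\ref{eq:goal}) follows from $|S|\le2^n$.

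View $S$ as a family of subsets of $[n]$. Let $\mu=\mu'$ be uniform on the unit vectors of $\Z^n$, let $(X_t)$ be the walk from $0$ with these steps, and let $f(x)$ indicate whether the support of $x$ belongs to $S$. Condition (\ref{eq:close}) is automatic.

With probability $1-e^{-\Omega(n)}$, at least $n/5$ coordinates are unused by the walk during the epoch. Given this and the markers of the other groups, each marker of a fixed group has probability at least $1/10$ of using a coordinate untouched by the walk and by the other groups. So, except with probability $e^{-\Omega(n)}+r(9/10)^g$, every group has such a marker. Then Lemma \ref{lem:greedy} applies with $\Phi(t,T)$ the support of $X_t+\xi_T$, and $W=0$. As $W\le E$, we get $\E W=O(1)$, and hence
\[
\sum_{t\text{ central}}\E f(X_t)\le r(\log p)^{O(1)} .
\]
If $t$ is an independent Poisson variable with mean $n\log2$, then the support of $X_t$ is a uniform subset of $[n]$. This variable takes each value with probability at most $1/\sqrt n$, and it lies outside $[E/3,2E/3)$ with probability $e^{-\Omega(n)}$. Therefore $|S|/2^n\le r(\log p)^{O(1)}/\sqrt n+e^{-\Omega(n)}$, which gives (\ref{eq:goal}).
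\end{proof}

\section{Open problems}\label{sect:open}

Theorem \ref{thm:main} shows that for large $n$, the worst constant over posets of size $p$ lies between $p-1-o(1)$ and $p(\log p)^{O(1)}$. Our proof pays separately at each of logarithmically many scales, so removing all the logarithms seems to need another idea. In line with the question in \cite{T2}, we expect that chains give the right order.

\begin{conjecture}
There is an absolute constant $C$ such that, for every poset $P$ and all $n$ sufficiently large in terms of $P$, every $P$-free set $S\subset[k]^n$ satisfies $|S|\le C|P|w$.
\end{conjecture}

It is also unclear how large $n$ must be when $k$ is unrestricted. Corollary \ref{cor:poly} gives a polynomial constant once $n\ge20|P|^2\log(4|P|)$, and below this range we do not improve on \cite{T1,T2} for general $k$. Is the constant polynomial in $|P|$ already for $n>2|P|$?

\end{document}
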